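\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\g}{{\mathfrak g}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Recurrence and collapsing in the Einstein flow}
\author{Claude}
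\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott showed that an expanding vacuum spacetime with aspherical CMC slices,
and with scale invariant bounds on curvature and diameter, is close to a
flat spacetime or a Kasner spacetime on arbitrarily long late time
intervals. We give a short proof by classifying the minimal sets of
rescaling limits. The proof does not need the two auxiliary foliations
that were assumed to exist in the original theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the late time geometry of a smooth vacuum spacetime
$g = -L^2 dt^2 + h(t)$ on $[t_0,\infty) \times X$. Three hypotheses are in
force throughout.
\begin{enumerate}
\item $X$ is a compact connected aspherical $3$-manifold, and the time-$t$
slice has constant mean curvature $H = -3/t$.
\item The curvature satisfies $|\Rm|_T \le C t^{-2}$. Here $T$ is the future
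unit normal, and $|\cdot|_T$ is the norm of the Riemannian metric
$L^2 dt^2 + h(t)$.
\item The slices satisfy $\diam(X,h(t)) \le Dt$.
\end{enumerate}
With $K$ denoting the second fundamental form, $\E = (h,K,L)$ is a
type-III Einstein flow in the terminology of \cite{Lott (2018)}. Its
rescaling $\E_s$ is given by $h_s(t) = s^{-2}h(st)$ and $L_s(t) = L(st)$.

Fischer and Moncrief showed that $t^{-3}\vol(X,h(t))$ is nonincreasing
\cite{Fischer-Moncrief (2002)}. When its limit is positive, the rescalings
approach a flat cone, by work of Anderson \cite{Anderson (2001)}. When the
limit is zero they collapse, and Lott used the symmetries produced by the
collapse to find model geometries \cite{Lott (2018)}.

\subsection{Results}

There are four kinds of {\it models}, each foliated by the level sets of
$u > 0$. The Kasner spacetimes are
\[
-du^2 + \sum_{i=1}^3 u^{2p_i}dx_i^2, \qquad \sum p_i = \sum p_i^2 = 1.
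\]
The other three are the flat spacetimes
\begin{equation} \label{cone}
-du^2 + u^2 g_{H^k} + g_{\R^{3-k}}, \qquad k = 1,2,3,
\end{equation}
where $H^1 = \R$. They are called Taub-flat, Bianchi-III flat and Milne,
respectively.

\begin{theorem} \label{main}
Let $k$ be the least dimension of a Gromov-Hausdorff limit of
$(X,t_i^{-2}h(t_i))$, over all sequences $t_i \to \infty$. There is a
sequence $s_j \to \infty$ so that the lifts of $\E_{s_j}$ to the universal
cover $\widetilde X$ converge to
\begin{enumerate}
\item a Kasner spacetime if $k = 0$,
\item the Taub-flat spacetime if $k=1$,
\item the Bianchi-III flat spacetime if $k=2$, and
\item the Milne spacetime if $k=3$.
\end{enumerate}
The convergence is in the pointed weak $W^{2,p}$-topology and the pointed
$C^{1,\alpha}$-topology, and the deck group actions converge as well.
If some Gromov-Hausdorff limit has dimension three, then every rescaling
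limit is the Milne spacetime.
\end{theorem}

Cases (1)-(3) are Theorems 1.4-1.6 of \cite{Lott (2018)}; see Remark
\ref{groupoid} for the formulation with \'etale groupoids. In that paper,
case (2) assumes that a limit flow has an equiareal time function comparable
to $t$. Case (3) assumes that a conformally related metric has a CMC time
function comparable to $t$. We use neither assumption.

The rescaling limits of $\E$ form a compact space $\Omega$ on which
rescaling acts. A {\it minimal set} is a smallest nonempty closed invariant
subset of $\Omega$. Theorem \ref{main} will come from the following
statement.

\begin{theorem} \label{minimal}
Every minimal set in $\Omega$ consists of models.
\end{theorem}

On a minimal set, a continuous monotonic quantity has to be constant. This
settles the zero and one dimensional cases, once suitable quantities are
written down. In the two dimensional case we use Lorentzian volume comparison
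instead. In positive dimension the outcome is always that the Killing fields
are parallel, and then one application of volume monotonicity gives
(\ref{cone}).

\subsection{Comparison with earlier work}

From \cite{Lott (2018)} we keep the use of rescaling limits, their division
by the dimension of the orbit space, and the flux that handles the untwisted
one dimensional case. We also start from the same two outside facts, namely
Anderson's bound on $K$ and the structure of collapsed aspherical
manifolds. No result of \cite{Lott (2018)} is used. The differences are as
follows.
\begin{enumerate}
\item We work on the universal cover, so groupoids are not needed.
\item Passing to a minimal set, a standard device due to Birkhoff, replaces
the second round of rescaling limits. It also replaces the use of the explicit
Taub-nil solutions.
\item All fluxes are computed on the given CMC slices. There are no auxiliary
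time functions to carry through limits.
\item In the twisted one dimensional case, \cite{Lott (2018)} uses an energy
from \cite{LeFloch-Smulevici (2015)}. That energy depends on the
normalization of the Killing fields, so it is not a function on $\Omega$. We
add a term of entropy type, and get a monotonic quantity that is such a
function (Lemma \ref{entropy}). Other corrected energies for these spacetimes
appear in \cite{Ringstrom (2015)}.
\item In the two dimensional case we use the reduction of
\cite{Geroch (1971),Moncrief (1986)}, as do
\cite{Choquet-Bruhat-Moncrief (2001),Lott (2018)}. The CMC foliation of the
reduced metric in those papers is replaced by a distance function, which
always exists.
\end{enumerate}
Further sources are credited where they are used.

\subsection{Structure of the paper}

Section \ref{sect2} sets up $\Omega$ and treats flows with parallel Killing
fields. Section \ref{sect3} goes through the collapsed cases and proves the
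theorems. Appendix \ref{sectA} records the reduced Einstein equations and
derives the new monotonicity formula.

\subsection{Conventions}

Statements about $W^{m,p}$ and $C^{m,\alpha}$ are meant for all $p<\infty$ and
$\alpha \in (0,1)$. The letters $c$ and $C$ denote positive constants that
may change from line to line, and $A \asymp B$ means $cB \le A \le CB$.
For a Lorentzian metric, $\Box = \Tr \Hess$, and $|\cdot|^2$ without a
subscript $T$ is the indefinite square norm.

\section{Limit flows} \label{sect2}

In Subsection \ref{subsect2.1} we construct the space of limit flows.
Subsection \ref{subsect2.2} lists the properties of its minimal sets, and
Subsection \ref{subsect2.3} identifies the flat models.

\subsection{Compactness} \label{subsect2.1}

The vacuum equations in our gauge are
\begin{gather}
\partial_t h = -2LK, \qquad
\partial_t K = -\nabla^2 L + L(\Ric_h + HK - 2K^2), \label{evol} \\
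\scal_h = |K|^2 - H^2, \qquad \dv K = 0, \label{constr} \\
-\triangle L + |K|^2 L = 3t^{-2}. \label{lapse}
\end{gather}

We quote one fact from Riemannian collapsing theory. It goes back to Fukaya
\cite{Fukaya (1988)}; for dimension three see also
\cite[Section 6]{Lott (2010)}.

\begin{theorem} \label{fukaya}
Let $h_i$ be metrics on the compact aspherical $3$-manifold $X$, with
uniformly bounded curvature and diameter. Then the injectivity radii of
$(\widetilde X,h_i)$ have a positive lower bound.

Suppose that
$(\widetilde X,h_i)$ has the pointed limit $Z$, and that the deck groups
converge to a closed group $G$ of isometries of $Z$. Then the identity
component $G_0$ is a simply connected nilpotent Lie group that acts freely,
and $Z/G_0$ is a contractible manifold on which $G/G_0$ acts properly
discontinuously. The compact orbifold $Y = Z/G$ is the Gromov-Hausdorff
limit of $(X,h_i)$.
\end{theorem}

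We regard $\E_s$ as a flow on the pointed manifold $\widetilde X$, together
with the deck group. A sequence of pointed flows with groups {\it converges}
if, after pulling back by time-independent pointed embeddings of larger and
larger compact sets,
\begin{itemize}
\item $L$ and $h$ converge in $C^{1,\alpha}$ and weakly in $W^{2,p}$, and $K$
converges weakly in $W^{1,p}$, on compact subsets of spacetime, and
\item the groups converge, in the Chabauty sense for locally uniform
convergence of maps.
\end{itemize}

The estimates in the next proof are essentially those of
\cite{Anderson (2001),Chen-LeFloch (2009)}.

\begin{proposition} \label{compact}
Any sequence $\E_{s_i}$ with $s_i \to \infty$ has a subsequence that converges
to a vacuum flow on $(0,\infty) \times Z$, invariant under a group $G$ as in
Theorem \ref{fukaya}. The limit satisfies
\begin{equation} \label{bounds}
c \le L \le 1, \qquad |K| + |\nabla L| \le C/t, \qquad
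\diam(Y,h(t)) \le Dt,
\end{equation}
and $\det \Ad = \pm 1$ on $G$.
\end{proposition}
\begin{proof}
Consider $\E_s$ on a fixed compact time interval. On a compact CMC slice of a
vacuum spacetime, bounds on $|H|$ and $|\Rm|_T$ give a bound on $|K|$
\cite[Proposition 2.2]{Anderson (2001)}. So $|K| \le C/t$. The Gauss equation
bounds the curvature of $h(t)$, and the maximum principle for (\ref{lapse})
gives $c \le L \le 1$. By Theorem \ref{fukaya}, each $(\widetilde X,h(t))$ is
covered by harmonic charts of uniform size, in which the metric is bounded in
$W^{2,p}$. In these charts, the Codazzi equation and $\dv K = 0$ bound $K$ in
$W^{1,p}$. Then (\ref{lapse}) bounds $L$ in $W^{3,p}$, and (\ref{evol}) bounds
$\partial_t K$.

Now use the charts of $h(1)$ at all times, taking the supremum of each norm
over the charts. Put $A = \nabla^{h(t)} - \nabla^{h(1)}$ and
$U^l = h^{ij}A^l_{ij}$. Since $\partial_t A$ is linear in $\nabla(LK)$, the
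tensor $A$ is bounded in $L^p$. As in \cite{Rodnianski-Speck (2018)}, the
constraint $\dv K = 0$ removes the derivatives of $K$ from the contraction:
\[
\partial_t U^l = -2K^{jl}\nabla_j L + H \nabla^l L + 2LK^{ij}A^l_{ij}.
\]
Hence $\|\partial_t U\|_{W^{1,p}} \le C(1+\|h\|_{W^{2,p}})$. The coordinate
formula for $\Ric_h$ expresses $h^{ij}\partial_i\partial_j h$ through
$\partial U$ and terms bounded in $L^p$. So
$\|h\|_{W^{2,p}} \le C(1+\|U\|_{W^{1,p}})$, and Gronwall's inequality bounds
$h(t)$ in $W^{2,p}$.

Differentiating (\ref{lapse}) once and twice in $t$ gives
equations for $\partial_t L$ and $\partial_t^2 L$ with the same positive
operator. Their right-hand sides are bounded in $L^p$ and $W^{-1,p}$
respectively; the worst term is a contraction of $L^2K$ with $\nabla^2(LK)$.
So $\partial_t L$ is bounded in $W^{2,p}$ and $\partial_t^2 L$ in $W^{1,p}$.

We now have spacetime $W^{2,p}$-bounds on $L$ and $h$. Cheeger-Gromov
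compactness at time one and the Arzel\`a-Ascoli theorem give the limit, and
the equations and (\ref{bounds}) pass to it.

Finally, normalize the counting measure on the deck group so that the set of
elements moving the basepoint by at most one has mass one. By volume
comparison, the elements moving it by at most $d$ are covered by $C(d)$
translates of that set. So these measures subconverge to a nonzero
bi-invariant Radon measure on $G$. Thus $G$ is unimodular.
\end{proof}

Let $\Omega$ be the set of isomorphism classes of these limits. As usual for
Cheeger-Gromov convergence, the convergence is metrizable, by comparing the
data in $C^1$ and the groups in $C^0$ on an exhaustion. So $\Omega$ is a
compact metric space, and $(0,\infty)$ acts continuously on it by rescaling.

We view the Lie algebra $\g$ of $G$ as a space of time-independent Killing
fields, so that $\dim Y = 3 - \dim \g$. In harmonic coordinates for $h(1)$,
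the components of a Killing field are harmonic functions. This has two
consequences. First, the Killing fields are $C^3$, so invariant tensors
descend to quotients with no loss of regularity. Second, along a convergent
sequence in $\Omega$, Killing fields with bounded $1$-jets at the basepoint
subconverge in $C^1$ to elements of the limiting Lie algebra. Hence the
condition $\dim Y \le k$ is closed, and $\g$ varies continuously as long as
its dimension is constant.

\subsection{Minimal sets} \label{subsect2.2}

By Zorn's lemma, each nonempty closed invariant subset of $\Omega$ contains a
minimal set. Fix a minimal set $\M$. Until Subsection \ref{subsect3.4}, the
letter $\E$ denotes an element of $\M$.

A closed invariant condition holds either on all of $\M$ or nowhere on $\M$.
In particular, $k = \dim Y$ is constant on $\M$.

\begin{lemma} \label{recur}
Let $\Phi$ be a continuous function on $\M$.
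\begin{enumerate}
\item If $\Phi(\E_s)$ is monotonic in $s$, then $\Phi$ is constant.
\item If $\Phi \ge 0$ and
$\int_1^\Lambda \Phi(\E_s)\frac{ds}{s} = o(\ln \Lambda)$ as
$\Lambda \to \infty$, then $\Phi = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any ${\mathcal F} \in \M$, the limit points of ${\mathcal F}_s$ as
$s \to \infty$ form a nonempty closed invariant set, which must be $\M$. This
gives (1). If $\Phi \ge 0$ is not identically zero, it also shows that the
open sets
$\{{\mathcal F} : \int_1^\lambda \Phi({\mathcal F}_s)\frac{ds}{s} > 0\}$,
which increase with $\lambda$, cover $\M$. By compactness, for some $\lambda$
this integral has a positive lower bound on $\M$. Summing over the intervals
$[\lambda^j,\lambda^{j+1}]$ gives (2).
\end{proof}

Continuous functions on $\M$ are easy to produce. Take an invariant function
that is built continuously from the $1$-jets of $g$ and of a basis of $\g$,
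and does not depend on the basis. Its maximum over the time-one slice is
continuous on $\M$. So is its integral over $(Y,h(1))$, because volume
measures converge under noncollapsed Gromov-Hausdorff convergence with a
lower curvature bound \cite[Section 10]{BGP (1992)}. Compactness of $\M$ and
rescaling therefore give
\begin{equation} \label{unif}
\vol(Y,h(t)) \asymp t^k, \qquad
|\nabla \xi|_T \le C|\xi|/t \quad \text{for } \xi \in \g.
\end{equation}

\subsection{Volume monotonicity} \label{subsect2.3}

The next argument is that of \cite{Fischer-Moncrief (2002)}, applied to the
orbit space. Its hypothesis on $\g$ is vacuous when $k=3$.

\begin{proposition} \label{parallel}
If $k \ge 1$ and every element of $\g$ is parallel for $g$, then $\E$ is the
flow of (\ref{cone}).
\end{proposition}
\begin{proof}
The spacetime is the product of a flat $\R^{3-k}$ with a vacuum flow on the
simply connected manifold $Z/G_0$. Let $K^0$ be the traceless part of $K$ on
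that factor, so $|K|^2 = |K^0|^2 + 9/(kt^2)$. Using (\ref{evol}), and then the
integral of (\ref{lapse}) over $Y$,
\begin{equation} \label{FM}
\frac{d}{dt}\left(t^{-k}\vol(Y)\right) = t^{-k-1}\int_Y (3L-k) \dvol
= -\frac{k}{3}\, t^{1-k}\int_Y L|K^0|^2 \dvol.
\end{equation}
By Lemma \ref{recur}(1), $K^0 = 0$. Then (\ref{lapse}) gives $L = k/3$, and
(\ref{evol}) shows that the factor is $-du^2 + u^2h_0$ with $u = kt/3$.
Ricci-flatness gives $\Ric(h_0) = -(k-1)h_0$. As $k \le 3$, the complete
simply connected metric $h_0$ is that of $H^k$.
\end{proof}

\section{Collapsed minimal sets} \label{sect3}

This section deals with $k \le 2$. For $k=0$ we obtain a Kasner spacetime
directly. For $k=1$ and $k=2$ we verify the hypothesis of Proposition
\ref{parallel}. The theorems are deduced in Subsection \ref{subsect3.4}.

\subsection{Zero dimensional orbit space} \label{subsect3.1}

Here the flow is spatially homogeneous, and we rule out $Nil$ with a
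monotonic function of the kind used in \cite{Ellis-Wainwright (1997)}.

\begin{proposition} \label{dim0}
If $k=0$ then $\E$ is a Kasner flow.
\end{proposition}
\begin{proof}
The data are left-invariant on $Z = G_0$, which is $\R^3$ or $Nil$. Put
$S = -h^{-1}K$ and $\Theta = \Tr S = 3/t$. In terms of proper time $u$,
equations (\ref{evol}) and (\ref{constr}) give
\[
S' = -\Theta S - \Ric_h, \qquad \Theta' = -\Theta^2 - \scal_h, \qquad
|S|^2 = \Theta^2 + \scal_h.
\]

Suppose that $G_0 = Nil$. Since being abelian is a closed invariant
condition, this is then so throughout $\M$. Let $\xi$ span the center
$[\g,\g]$. A left-invariant metric on $Nil$ has $\scal_h < 0$ and
$\Ric_h \xi = -\scal_h \xi$. The constraint $\dv K = 0$ says that
$S\xi = \kappa\xi$ for some $\kappa(u)$. Then $|\kappa| < \Theta$ and
\[
\left(\frac{\kappa}{\Theta}\right)' =
\frac{\scal_h}{\Theta}\left(1+\frac{\kappa}{\Theta}\right) < 0.
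\]
This contradicts Lemma \ref{recur}(1).

So $G_0 = \R^3$ and the slices are flat. After a translation of $u$, we get
$\Theta = 1/u$ and $S = S_1/u$, where the constant self-adjoint matrix $S_1$
has $\Tr S_1 = \Tr S_1^2 = 1$. This is a Kasner spacetime.
\end{proof}

\subsection{One dimensional orbit space} \label{subsect3.2}

Now $\g$ is abelian of dimension two, and $Z/G_0$ is a line. We use the
notation of Appendix \ref{sectA}. In particular, $\xi,\eta$ is a basis of $\g$
with $\xi$ in the kernel of the twist, and $R = e^r = |\xi \wedge \eta|$. The
metric $\gamma$ on $B = (0,\infty) \times Z/G_0$ is $e^{2\phi}$ times the
quotient metric, and $w = -|\nabla r|^2_\gamma$.

Because $\det \Ad = \pm 1$, the function $R$ is $G$-invariant. Passing to a
subgroup of index at most two, we may assume that $Y$ is a circle. Let $N$ be
a unit tangent to the slices of $B$ in the quotient metric. Put
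$e_\pm = T \pm N$ and $R_\pm = e_\pm R$.

The following alternative is classical
\cite{Chrusciel (1990)}.

\begin{lemma} \label{timelike}
On each slice, either $w > 0$ everywhere, or else $w$, $Q$, $d\phi$ and
$\beta$ all vanish identically.
\end{lemma}
\begin{proof}
Since $e_+$ is null, $\nabla^\gamma_N e_+ = \kappa e_+$ for a continuous
function $\kappa$. Using $2N = e_+ - e_-$ in (\ref{hess}),
\[
2N R_+ = 2\kappa R_+ - R\left(\rho(e_+,e_+) + e^{2\phi}Q\right).
\]
As $\rho(e_+,e_+) \ge 0$ and $Q \ge 0$, the function $R_+e^{-\int\kappa}$ is
nonincreasing along the line $Z/G_0$. If the periodic function $R_+$ has a
zero, it therefore vanishes on the whole slice, and so do $\rho(e_+,e_+)$ and
$Q$. The same holds for $R_-$.

Now $R_+ = R_-$ at a maximum of $R$ on the
slice. So either both functions vanish identically, or both are nowhere zero
and have the same sign. The lemma follows from (\ref{wave}) and
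$w = e^{-2\phi}R^{-2}R_+R_-$.
\end{proof}

\begin{proposition} \label{dim1}
If $k=1$ then every element of $\g$ is parallel.
\end{proposition}
\begin{proof}
Suppose first that the twist vanishes. Then $Q=0$, and $\xi$ can be any
nonzero element of $\g$. By (\ref{hess}) and Lemma \ref{timelike},
$\Box_\gamma r = w \ge 0$. The $2$-form $(\Box_\gamma r)\dvol_\gamma$ is
conformally invariant, so it descends to $(0,\infty) \times Y$. Hence the
scale invariant flux $\int_Y T(r)\dvol$ is monotonic in $t$. Lemma
\ref{recur}(1) makes it constant, so $w=0$. By Lemma \ref{timelike},
$d\phi = \beta = 0$, which says that $\xi$ is parallel.

Suppose now that the twist is nonzero. Its vanishing is a closed invariant
condition, so it is nonzero throughout $\M$. Thus every flow in $\M$ has
$Q>0$, and hence $w>0$. The group $G$ preserves the twist up to sign and has
$\det \Ad = \pm 1$, so it preserves $\xi$ up to sign. Hence $\phi$, $\gamma$
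and the vector field $J$ of Lemma \ref{entropy} descend to
$(0,\infty) \times Y$.

The flux of $J$ through a slice is unchanged by
rescaling $g$, and by changing the basis $\xi,\eta$ subject to the condition on
$\xi$. So the flux at time one is a continuous function on $\M$. By
(\ref{divJ}) it is monotonic along the flow, and so it is constant. Then
(\ref{divJ}) and (\ref{Vq}) give
\[
q = 1, \qquad d\phi(V) = \beta(V) = 0, \qquad E = \tfrac32.
\]

As $\Box_\gamma r = w(1-q) = 0$, there is a function $x$ on $B$ with
$dx = *dr$. It restricts to a coordinate on each slice, and a generator of
$\pi_1(Y)$ shifts it by a constant. In the local coordinates $(r,x)$ we have
$\gamma = w^{-1}(-dr^2+dx^2)$ and $V = \partial_r$. So $\phi$ locally depends
only on $x$, and the second equation of (\ref{wave}) becomes
\[
\phi_{xx} = -\tfrac12 \beta(\partial_x)^2.
\]
On a slice, $\phi$ is thus a concave periodic function of $x$. Hence
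$d\phi = \beta = 0$, and so $E=0$. This is a contradiction.
\end{proof}

\subsection{Two dimensional orbit space} \label{subsect3.3}

Now $\g$ is spanned by one field $\xi$, which $G$ preserves up to sign. We
work with the three dimensional metric $\widehat g$ of Subsection
\ref{subsectA.1}, whose Ricci tensor $\rho$ is a sum of squares. We first show
that $\widehat g$ expands. Its slices then have the largest area growth that
volume comparison permits, and this forces $\rho$ to vanish.

The good orbifold $Y$ is finitely covered by a closed oriented surface
\cite[Theorem 2.5]{Scott (1983)}, and we replace $Y$ by that surface. Fix
$y_0 \in Y$ and put $a(t) = e^{\phi(t,y_0)}$, normalizing $\xi$ so that
$a(1)=1$. By (\ref{bounds}) and (\ref{unif}),
\[
e^\phi \asymp a, \qquad |a'| \le Ca/t.
\]
For $\widehat g$, the time-$t$ slice has lapse $\asymp a$ and area
$\asymp (ta)^2$. From now on $T$ is the unit normal for the three dimensional
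metric under discussion, and
\begin{equation} \label{first}
|\nabla T|_T + |d\phi|_T + |\beta|_T \le C/(ta).
\end{equation}

To use geodesics, we smooth $\widehat g$; compare \cite{Graf (2020)}. Give $Y$
the smooth structure defined by isothermal coordinates at time one.

\begin{lemma} \label{smooth}
Near any slab $[t_1,t_2] \times Y$ there are smooth metrics $g'$, arbitrarily
$C^1$-close to $\widehat g$, with $\Ric_{g'}(v,v) \ge \rho(v,v)$ for all
$g'$-timelike $v$.
\end{lemma}
\begin{proof}
Mollify at scale $\epsilon$ in finitely many charts and patch, obtaining
$g_\epsilon \to \widehat g$ in $C^1$. On an $\epsilon$-ball, the coefficients
of the second derivatives in the Ricci tensor vary by $O(\epsilon)$, while
$|\partial^2 \widehat g|$ has average $O(\epsilon^{-3/p})$. As $\rho$ is
continuous, it follows that $\Ric_{g_\epsilon} \to \rho$ uniformly.

Multiplying
$g_\epsilon$ by $\exp(-2\delta e^{\mu t})$ changes its Ricci tensor by
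\[
\delta e^{\mu t}\left(\mu^2 (dt^2 + |\nabla t|^2 g_\epsilon) + O(\mu)\right)
+ O_\mu(\delta^2).
\]
On timelike vectors, $dt^2$ is uniformly positive and
$|\nabla t|^2 g_\epsilon \ge 0$. Take $\mu$ large, then $\delta$ small, and
then $\epsilon$ small.
\end{proof}

On each slab we take $g'$ so close to $\widehat g$ that (\ref{first}) and the
lapse and area bounds hold for $g'$. The constants below do not depend on the
slab.

In the next lemma, the test function absorbs a conformal factor, as in
\cite{Fischer-Colbrie (1985)}.

\begin{lemma} \label{growth}
If $t_1 < t_2$ then $a(t_2) \ge c\,(t_1/t_2)^{1/3}a(t_1)$.
\end{lemma}
\begin{proof}
Take a $g'$-geodesic of maximal length between the two boundary components of
$[t_1,t_2] \times Y$, parametrized by arclength $l$. Apply the second variation
formula to $f$ times each of two parallel orthonormal normal fields. Since the
Ricci curvature along the geodesic is at least $2\dot\phi^2$, and the boundary
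mean curvatures are controlled by (\ref{first}),
\[
\int \left(2\dot\phi^2f^2 - 2\dot f^2\right) dl \le
C\sum_{\text{endpoints}} \frac{f^2}{ta}.
\]
Put $\sigma = t_1 + \int_0^l e^{-\phi}dl$, so that $\sigma \le Ct$. Take
$f^2 = \sigma e^\phi$ and write $m = \sigma\, d\phi/d\sigma$. The right-hand
side is then bounded, and the left-hand side is
\[
\int \left(2m^2 - \tfrac12(1+m)^2\right)\frac{d\sigma}{\sigma} =
\int \left(\tfrac32(m+\tfrac13)^2 - 2(m+\tfrac13)\right)
\frac{d\sigma}{\sigma}.
\]
Hence $\int (m+\frac13)\frac{d\sigma}{\sigma} \ge -C$. So the total change in
$\phi$ is at least $-\frac13\ln(t_2/t_1) - C$.
\end{proof}

Put $b(t) = \int_0^t a$. Lemma \ref{growth} and $|a'| \le Ca/t$ give
$b \asymp ta$. That is, $b$ is a $C^1$-diffeomorphism of $(0,\infty)$ with
$d\ln b/d\ln t \asymp 1$.

Now fix the slab $[1,\Lambda] \times Y$ and a smoothing $g'$ on it. Let $\tau$
be $\tau_0$ plus the $g'$-distance from the initial slice. Here $\tau_0>0$ is
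independent of $\Lambda$, and is small enough that the initial mean curvature
has absolute value at most $2/\tau_0$. We use the following standard facts
\cite{AGH (1998),Treude-Grant (2013)}. Each point is reached by a maximizing
normal geodesic. The function $\tau$ is Lipschitz, and is smooth off the cut
locus, which has measure zero. Off the cut locus, $V = -\nabla\tau$ is the unit
tangent of the maximizing geodesic.

\begin{lemma} \label{bishop}
We have $\tau \asymp b(t)$, $|V|_T \le C$ and
\[
\int_{[1,\Lambda] \times Y} \tau^{-1}\rho(V,V) \dvol \le C.
\]
\end{lemma}
\begin{proof}
Along a causal curve $dl \le Ca\,dt$, and along a vertical line
$dl \ge ca\,dt$. So $\tau \asymp b$.

Along a maximizing geodesic, put $\nu = -g'(V,T)$. Then
$dt/dl \asymp \nu/a$, and (\ref{first}) gives $|d\nu/dl| \le C\nu^2/(ta)$. So
$|d\ln\nu/d\ln t| \le C$. Choose $\lambda$, independent of $\Lambda$, so large
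that the geodesic gains length at least $c\,b(t)$ between times $t/\lambda$
and $t$, whenever $t \ge \lambda$. That length is at most
$C\lambda^C b(t)/\nu(t)$, so $\nu(t) \le C$. For $t \le \lambda$ the bound
follows from $\nu(1)=1$. Thus $|V|_T \le C$, and then
$\rho(V,V) \le C\tau^{-2}$ by (\ref{first}).

Let $j$ be the Jacobian of the normal exponential map along such a geodesic,
and put $\theta = \dot j/j$. The Raychaudhuri inequality
$\dot\theta \le -\frac12\theta^2 - \rho(V,V)$ gives $\theta \le 2/\tau$. With
$\theta_+ = \max(\theta,0)$, it follows that both
\[
-\frac{d}{d\tau}(\theta_+^2 j) \ge 2\theta_+\rho(V,V)j
\qquad \text{and} \qquad
-\frac{d}{d\tau}\left(\frac{j}{\tau^2}\right) =
\left(\frac{2}{\tau}-\theta\right)\frac{j}{\tau^2}
\]
are nonnegative. Use the first where $\theta \ge 1/\tau$ and the second where
$\theta < 1/\tau$, to get
\[
\tau^{-1}\rho(V,V)j \le
-\frac{d}{d\tau}\left(\tfrac12\theta_+^2 j + C\frac{j}{\tau^2}\right).
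\]
Integrate along the geodesic until it reaches the cut locus or leaves the
slab, and then integrate over the initial slice.
\end{proof}

\begin{proposition} \label{dim2}
If $k=2$ then $\xi$ is parallel.
\end{proposition}
\begin{proof}
All integrals below are over the slab, with respect to $\widehat g$. From
(\ref{wave}),
\[
\widehat\Box\, e^{-\phi} =
e^{-\phi}\left(|d\phi|^2 + \tfrac12|\beta|^2\right).
\]
Let $\psi$ be the reciprocal of the inverse function of $b$. Then
$\psi(\tau) \asymp 1/t$, and so
\[
e^{-\phi}\psi(\tau) \asymp \tau^{-1}, \qquad
e^{-\phi}|\psi'(\tau)| \asymp \tau^{-2}.
\]
Multiply the equation by $\psi(\tau)$ and integrate by parts. The boundary
terms are bounded, by (\ref{first}) and the area bound. If $g'$ is close enough
to $\widehat g$, then replacing $\langle d\tau,d\phi\rangle$ by $-V\phi$ costs
at most one. Since $\int\tau^{-3} \le C\ln\Lambda$, the Cauchy-Schwarz
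inequality and Lemma \ref{bishop} give
\[
\int e^{-\phi}\psi(\tau)\left(|d\phi|^2 + \tfrac12|\beta|^2\right)
\le C + C\int\tau^{-2}|V\phi| \le C + C\sqrt{\ln\Lambda}.
\]
The integrand on the left is indefinite. However, as $|V|_T \le C$,
\[
|d\phi|^2 + \tfrac12|\beta|^2 + 2\rho(V,V) \ge
c\left(|d\phi|_T^2 + |\beta|_T^2\right).
\]
Using Lemma \ref{bishop} again,
\begin{equation} \label{sqrt}
\int \tau^{-1}\left(|d\phi|_T^2 + |\beta|_T^2\right) \le
C + C\sqrt{\ln\Lambda}.
\end{equation}

Let $\Phi$ be the integral of $|d\phi|_T^2 + |\beta|_T^2$ over the orbit space
at time one. In two dimensions it is the same for $g$ and for $\widehat g$,
and it is a continuous function on $\M$. The left-hand side of (\ref{sqrt}) is
comparable to $\int_1^\Lambda \Phi(\E_s)\frac{ds}{s}$. By Lemma
\ref{recur}(2), $\Phi=0$ on $\M$. Hence $d\phi = \beta = 0$ at all times.
\end{proof}

\subsection{Proofs of the theorems} \label{subsect3.4}

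\begin{proof}[Proof of Theorem \ref{minimal}]
If $k=0$, apply Proposition \ref{dim0}. Otherwise the elements of $\g$ are
parallel, by Propositions \ref{dim1} and \ref{dim2}, and Proposition
\ref{parallel} gives (\ref{cone}) with the same value of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The Gromov-Hausdorff limits in the theorem are the time-one orbit spaces of
the flows in $\Omega$. So the flows whose orbit space has the least dimension
$k$ form a nonempty closed invariant set. Choose a minimal set inside it. Any
element of that minimal set is a limit of rescalings $\E_{s_j}$ with
$s_j \to \infty$, and we have just seen that it is the stated model.

Suppose that some limit has dimension three. Formula (\ref{FM}) with $k=3$
applies to the original flow, so $t^{-3}\vol(X,h(t))$ decreases to a positive
limit. Then every flow in $\Omega$ has a three dimensional orbit space and
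constant normalized volume. The proof of Proposition \ref{parallel} shows that
it is the Milne flow.
\end{proof}

\begin{remark} \label{groupoid}
The manifold $X$ is equivalent to the \'etale groupoid
$\widetilde X \rtimes \pi_1(X)$. So our convergence gives convergence of
$\E_{s_j}$ to a flow on $Z \rtimes G$, where $G$ has the discrete topology.
This is the form of the conclusion in \cite{Lott (2018)}. For $k=0$ and $k=2$
it is immediate that $G$ has a finite-index subgroup $\R^3$ or
$\Gamma_0 \times \R$, with $\Gamma_0$ a cocompact Fuchsian group. For $k=1$, a
finite-index subgroup is generated by $\R^2$ and an element that translates
$H^1$ and rotates $\R^2$. The rotation is a limit of conjugates of the
monodromy of a torus bundle \cite[Proof of Lemma 6.1]{Lott (2010)}. It has
integer trace, and hence finite order. Thus $G$ contains a finite-index group
of translations, as in the definition of Taub-flat type in \cite{Lott (2018)}.
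\end{remark}

\appendix

\section{Monotonicity formulas} \label{sectA}

This appendix is local. Subsection \ref{subsectA.1} recalls the vacuum
equations in the presence of one Killing field. Subsection \ref{subsectA.2}
adds a second Killing field and proves the identity used in Proposition
\ref{dim1}. For $W^{2,p}$-regular metrics the formulas hold almost everywhere.

\subsection{One Killing field} \label{subsectA.1}

Let $\xi$ be a spacelike Killing field of a four dimensional vacuum metric.
Put
\[
e^\phi = |\xi|, \qquad \beta = e^{-2\phi} * (\xi^\flat \wedge d\xi^\flat).
\]
Then $\xi$ is parallel if and only if $d\phi = \beta = 0$. Let $\widehat g$ be
$e^{2\phi}$ times the quotient metric on the space of $\xi$-orbits, and let
$\rho$ be its Ricci tensor. By \cite{Geroch (1971),Moncrief (1986)}, the form
$e^{2\phi}\beta$ is closed and
\begin{equation} \label{wave}
\rho = 2\,d\phi \otimes d\phi + \tfrac12 \beta \otimes \beta, \qquad
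\widehat\Box \phi = -\tfrac12 |\beta|^2_{\widehat g}.
\end{equation}
In particular, $\rho$ is $W^{1,p}$-regular.

\subsection{Two Killing fields} \label{subsectA.2}

Let $\g$ be a two dimensional abelian algebra of Killing fields with spacelike
orbits, and let $\xi,\eta$ be a basis. Since $e^{2\phi}\beta$ is closed and
$\eta$-invariant, $e^{2\phi}\beta(\eta)$ is constant. As this holds for every
basis,
\[
\zeta \mapsto *(\xi^\flat \wedge \eta^\flat \wedge d\zeta^\flat)
\]
is a linear functional on $\g$, called the {\it twist}. It vanishes exactly
when the planes orthogonal to the orbits are integrable.

Choose $\xi$ in the kernel of the twist. Then $\beta(\eta) = d\phi(\eta) = 0$,
so $\rho(\eta,\cdot) = 0$. Write
\[
\widehat g = \gamma + R^2(dy+A)^2, \qquad \eta = \partial_y, \qquad
dA = F \dvol_\gamma.
\]
Here $\gamma$ is a two dimensional Lorentzian metric and
$R = |\xi \wedge \eta|$. Put $r = \ln R$ and $Q = \frac12R^2F^2$. Then $Q=0$ if
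the twist vanishes, and $Q>0$ otherwise. From here on, all operations refer to
$\gamma$, and $\rho^0$ is the $\gamma$-traceless part of $\rho$.

The Kaluza-Klein formulas for the Ricci tensor of $\widehat g$ give three
facts. From the mixed components, $R^3F$ is constant, so $Q$ is a constant
times $R^{-4}$. From the vertical component, $\Box R = -QR$. From the
horizontal components, $\rho + R^{-1}\Hess R$ is a multiple of $\gamma$. Thus
\begin{equation} \label{hess}
R^{-1}\Hess R = \Hess r + dr \otimes dr = -\tfrac12 Q\gamma - \rho^0.
\end{equation}
The Einstein tensor of $\widehat g$ has horizontal part $\rho^0$ and vertical
eigenvalue $-\frac12\Tr\rho$. So the contracted Bianchi identity is
\begin{equation} \label{bianchi}
\dv \rho^0 = -\rho(\nabla r,\cdot).
\end{equation}

\begin{lemma} \label{entropy}
Suppose that $Q>0$ and $w = -|\nabla r|^2 > 0$. Put
\[
q = \frac{Q}{w}, \qquad V = -\frac{\nabla r}{w}, \qquad E = \rho^0(V,V),
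\qquad J = -\rho^0 V + \left(1+\frac{q-\ln q}{2}\right)wV,
\]
where $\rho^0$ is also viewed as an endomorphism. Then
\begin{equation} \label{Vq}
V\ln q = 2E - 2 - q
\end{equation}
and
\begin{equation} \label{divJ}
\dv J = -w\left(\rho(V,V) + \tfrac12(q-1)\ln q\right) \le 0.
\end{equation}
\end{lemma}
\begin{proof}
Equation (\ref{hess}) gives
\[
\dv(wV) = -\Box r = w(q-1), \qquad
\nabla w = (Q-2w)\nabla r + 2\rho^0\nabla r.
\]
Since $Vr = 1$, we get $V\ln w = q-2-2E$ and $V\ln Q = -4$. This proves
(\ref{Vq}).

Next, $\nabla V = -w^{-1}\Hess r + w^{-2}dw \otimes dr$. In two dimensions,
$(\rho^0)^2$ is $\frac12|\rho^0|^2$ times the identity. Hence
\[
\langle \rho^0,\nabla V\rangle =
\left(\frac{|\rho^0|^2}{w} + wE\right) +
\left((Q-2w)E - \frac{|\rho^0|^2}{w}\right) = w(q-1)E.
\]
Together with (\ref{bianchi}), this gives
\[
\dv(-\rho^0V) = -w\rho(V,V) - w(q-1)E.
\]
The function $f(q) = 1+\frac12(q-\ln q)$ has $qf'(q) = \frac12(q-1)$. So by
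(\ref{Vq}),
\[
\dv(f(q)wV) = w(q-1)\left(f(q) + E - 1 - \tfrac{q}{2}\right)
= w(q-1)\left(E - \tfrac12\ln q\right).
\]
Adding the last two equations gives (\ref{divJ}).
\end{proof}

\end{document}
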